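\documentclass[11pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\begin{document}

\title{\bf A short proof of the economic cap covering theorem\\ for log-concave measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mu$ be a log-concave probability measure on $\R^n$, and let $w_\mu(t)$ be the measure of the set of points of half-space depth at most $t$. Pafis proved that, for small $t$, this set can be covered by at most
$$D_n\frac{w_\mu(t)-w_\mu(a_nt)}{t}$$
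half-spaces of measure at most $A_nt$. We give a short proof based on averaging, the Brunn--Minkowski inequality and separation. It gives $A_n=1/a_n=8^{n+1}$ and $D_n=4^{2n+1}$; the earlier bound for $D_n$ was $e^{O(n^2)}$. The same tools also yield Pafis's covering by half-spaces of measure $(1+\varepsilon)t$, with the optimal factor $\varepsilon^{-(n-1)/2}$, and the containment covering for small half-spaces.
\end{abstract}

\section{Introduction}\label{sec:introduction}

The purpose of this note is to give a short proof of the economic cap covering theorem for log-concave measures, which is due to Pafis~\cite{Pafis-covering}. We first recall its model for convex bodies.

The half-space depth of a probability measure $\mu$ on $\R^n$, its wet part at level $t$, and the measure of the wet part are
$$q_\mu(x)=\inf\{\mu(H):H\ni x\text{ a closed half-space}\},\qquad W_t=\{q_\mu\ls t\},\qquad w_\mu(t)=\mu(W_t).$$
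Building on work of Macbeath~\cite{Macbeath} and of Ewald, Larman and Rogers~\cite{ELR}, B\'ar\'any and Larman~\cite[Theorem~6]{BL} showed that the wet part of a convex body can be covered by caps with little waste.

\begin{theorem}[B\'ar\'any--Larman]\label{th:classical}
Let $\mu$ be the uniform probability measure on a convex body $K\subseteq\R^n$, and let $t>0$ be small enough in terms of $n$. Then $K\cap W_t$ is covered by caps of measure $O_n(t)$ which contain pairwise disjoint subsets of $K\cap W_t$ of measure $\Omega_n(t)$.
\end{theorem}

The proof packs shrunken copies of the Macbeath regions $M_K(x)=K\cap(2x-K)$ along the level set $\{q_\mu=t\}$. Coverings of this kind are a basic tool for random polytopes~\cite{Barany-survey} and for polytopal approximation~\cite{AFM}. B\'ar\'any, Fradelizi, Goaoc, Hubard and Rote~\cite{BFGHR} asked whether the resulting estimates for random polytopes persist for log-concave measures. The question was answered by Giannopoulos and Pafis~\cite{GP} and Pafis~\cite{Pafis-random}, and the covering theory itself was extended in~\cite{Pafis-covering}.

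\medskip

\noindent\textbf{Main results.} From now on $\mu$ is a log-concave probability measure on $\R^n$, $n\gr1$, and
\begin{equation}\label{eq:constants}
A_n=8^{n+1},\qquad a_n=1/A_n,\qquad D_n=4^{2n+1},\qquad t_n=a_n/e.
\end{equation}
Our principal aim is the main theorem of~\cite{Pafis-covering} (Theorems~1.2 and~3.1 there), which we obtain with these constants.

\begin{theorem}\label{th:main}
For every $0<t<t_n$ there are closed half-spaces $C_1,\ldots,C_N$ such that
$$W_t\subseteq\bigcup_{i=1}^N\operatorname{int}(C_i)\subseteq\{q_\mu\ls A_nt\},\qquad \mu(C_i)\ls A_nt,\qquad N\ls D_n\frac{w_\mu(t)-w_\mu(a_nt)}{t}.$$
\end{theorem}

The proof in~\cite{Pafis-covering}, the only earlier one that we know, packs halves of Macbeath regions of the body $\{q_\mu\gr a_nt\}$. Most of its work goes into showing that these sets have measure $\Omega_n(t)$. That step combines a theorem of Brazitikos, Giannopoulos and Pafis on expected depth~\cite{BGP}, a planar reflection argument, the first-order condition for a minimizing half-space, and a bound for the density on such a half-space. Expansion lemmas for Macbeath regions and for caps then produce the covering, with $D_n=e^{O(n^2)}$.

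We keep the packing scheme and change the regions. We ask for a body, symmetric about $x$, whose volume times the minimum of the density on it is $\Omega_n(t)$. By the Brunn--Minkowski inequality, the points $x$ that admit such a body form a convex set. By averaging, this set meets every open half-space of measure at least $t$. Hence it contains every point of depth $t$ (Theorem~\ref{th:core}). The required bounds for measure and depth can be read off from such a body, and one application of log-concavity at a midpoint replaces both expansion lemmas. None of the ingredients listed in the preceding paragraph is used, and neither is Theorem~\ref{th:classical}.

The other two covering theorems of Pafis~\cite[Theorems~1.3 and~1.4]{Pafis-covering} need only one further lemma each.

\begin{theorem}\label{th:near-minimal}
For $0<t<1/(2e)$ and $0<\varepsilon\ls1$, the set $W_t$ is covered by the interiors of $N$ closed half-spaces of measure $(1+\varepsilon)t$, where
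$$N\ls(20n)^{2n}\,\varepsilon^{-(n-1)/2}\,\frac{w_\mu(t)-w_\mu(a_nt)}{t}.$$
If $n\gr2$, no smaller power of $1/\varepsilon$ works for all $\mu$.
\end{theorem}

Here too the constant in~\cite{Pafis-covering} is $e^{O(n^2)}$.

\begin{theorem}\label{th:containment}
Let $0<t<1$, and let $\mathcal H$ be a family of closed half-spaces of measure $t$, all contained in a Borel set $V$. There are Borel sets $R_1,\ldots,R_J$ with
$$J\ls D_n\frac{\mu(V)}{t},\qquad\mu(R_i)\ls\kappa_nt,$$
where $\kappa_n$ depends only on $n$, such that each $H\in\mathcal H$ lies in some $R_i$. In particular, $D_nw_\mu(t)/t$ such sets suffice for all half-spaces of measure at most $t$.
\end{theorem}

In~\cite[Section~4]{Pafis-covering} this is deduced from a cap covering lemma of Arya, da Fonseca and Mount, applied to a convex body in $\R^{n+1}$. Our proof stays in $\R^n$ and quotes no covering result.

\medskip

Several of our ingredients are borrowed. For a convex body $K$, the convexity of the superlevel sets of the volume of $M_K(x)$ goes back to Macbeath~\cite{Macbeath}, and the averaging that finds a large $M_K(x)$ goes back to Stein~\cite{Stein}. Our point is that these two ideas, together with separation, compare depth with symmetric regions, and that they do so for every log-concave density. The packing of half-regions, the passage from $\{q_\mu=t\}$ to $W_t$, and the plan of refining the packing by local nets are taken from~\cite{Pafis-covering}. The nets are those of Dudley~\cite{Dudley} and Bronshteyn and Ivanov~\cite{BI}; see also~\cite{NNR}.

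\smallskip

Section~\ref{sec:depth} constructs the symmetric regions. Section~\ref{sec:covering} proves Theorem~\ref{th:main} and then Theorem~\ref{th:near-minimal}. Theorem~\ref{th:containment} is proved in Section~\ref{sec:containment}.

\section{Notation and symmetric regions}\label{sec:depth}

We write $|\cdot|$ for volume and $\|\cdot\|_2$ for the Euclidean norm. Convex bodies are compact and have interior points, and a body $Q$ is symmetric if $Q=-Q$. We use the Brunn--Minkowski inequality in the form $|(1-s)Q_0+sQ_1|\gr|Q_0|^{1-s}|Q_1|^s$, $0<s<1$.

As in~\cite{Pafis-covering}, a log-concave measure is assumed not to be concentrated on a hyperplane. Thus $\mu$ has an upper semicontinuous log-concave density $f$, which tends to zero at infinity (see~\cite{Borell} and~\cite[Lemma~2.2.1]{BGVV}). For $u\in S^{n-1}$ and $x\in\R^n$ put
$$H(u,x)=\{z:\ip{u}{z-x}\gr0\},\qquad F_u(x)=\mu(H(u,x)).$$
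Each $F_u$ is log-concave, because $H(u,(1-s)x+sy)=(1-s)H(u,x)+sH(u,y)$. Hyperplanes are null sets, so $F_u(x)$ is continuous in $(u,x)$. Hence $q_\mu=\min_uF_u$ is continuous. It tends to zero at infinity, since $q_\mu(x)\ls\mu(\{z:\|z\|_2\gr\|x\|_2\})$.

The barycenter $o$ of $\mu$ satisfies Gr\"unbaum's inequality~\cite{Grunbaum,LV}
\begin{equation}\label{eq:grunbaum}
q_\mu(o)\gr1/e.
\end{equation}
Indeed, if $X$ has law $\mu$, then $F_u(X)$ is uniform on $(0,1)$, and Jensen's inequality gives $\log F_u(o)\gr\mathbb E\log F_u(X)=-1$.

Let $t>0$. We call a symmetric convex body $Q$ a \emph{$t$-core at $x$} if
$$f\gr\frac{t}{2^{2n+1}|Q|}\quad\text{on }x+Q.$$

\begin{theorem}\label{th:core}
If $q_\mu(x)\gr t>0$, then there is a $t$-core at $x$.
\end{theorem}

We first find a core somewhere in a given half-space.

\begin{lemma}\label{lem:averaging}
Every closed half-space $H$ with $\mu(H)\gr t>0$ contains a set $z+Q$, where $Q$ is a $t$-core at $z$.
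\end{lemma}

\begin{proof}
Let $f$ attain its maximum $M$ over $H$ at $p$, and put $L_\lambda=H\cap\{f\gr\lambda\}$. The map $y\mapsto(p+y)/2$ sends $H$ into itself, and $f((p+y)/2)^2\gr Mf(y)$. Therefore
$$\int_0^M2\lambda|L_\lambda|\,d\lambda=\int_Hf^2\gr2^{-n}\int_Hf\Big(\frac{p+y}{2}\Big)^2dy\gr2^{-n}Mt.$$
So for some $\lambda>0$ the compact convex set $L=L_\lambda$ satisfies $\lambda|L|\gr2^{-n-1}t$. By Fubini's theorem,
$$\int_{\R^n}|L\cap(2z-L)|\,dz=2^{-n}|L|^2,$$
and by convexity the integrand vanishes for $z\notin L$. So for some $z\in L$ the symmetric set $Q=(L-z)\cap(z-L)$ has $|Q|\gr2^{-n}|L|$. Now $z+Q\subseteq L\subseteq H$, and on this set $f\gr\lambda\gr2^{-2n-1}t/|Q|$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th:core}$]
The set $G$ of points at which there is a $t$-core is convex. Indeed, let $Q_0,Q_1$ be $t$-cores at $x_0,x_1$, let $0<s<1$, and put $Q=(1-s)Q_0+sQ_1$. By log-concavity and the Brunn--Minkowski inequality,
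$$2^{2n+1}f\gr\frac{t}{|Q_0|^{1-s}|Q_1|^s}\gr\frac{t}{|Q|}\quad\text{on }(1-s)x_0+sx_1+Q.$$
Suppose that $x\notin G$. By separation, the interior of some $H(u,x)$ misses $G$. But $\mu(H(u,x))\gr q_\mu(x)\gr t$, so Lemma~\ref{lem:averaging} gives a point of $G$ in this interior, a contradiction.
\end{proof}

\begin{lemma}\label{lem:core-properties}
Let $Q$ be a $t$-core at $x$. Then
\begin{enumerate}
\item[\rm(i)] $\mu\big(H\cap(x+\frac14Q)\big)\gr t/D_n$ for every closed half-space $H$ containing $x$;
\item[\rm(ii)] $q_\mu>a_nt$ on $x+\frac12Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
A half-space $H$ containing $y$ contains at least half of the volume of $y+rQ$. If $y+rQ\subseteq x+Q$, it follows that $\mu(H\cap(y+rQ))\gr4^{-n-1}r^nt$. For (i), take $y=x$ and $r=1/4$. For (ii), take $y\in x+\frac12Q$ and $r=1/2$, which gives $\mu(H)\gr2a_nt$.
\end{proof}

\section{Coverings of the wet part by half-spaces}\label{sec:covering}

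We prove Theorem~\ref{th:main} in a form that also provides the disjoint subsets of Theorem~\ref{th:classical}.

\begin{theorem}\label{th:detailed}
Let $0<t<t_n$. There are closed half-spaces $C_1,\ldots,C_N$ of measure $A_nt$ whose interiors cover $W_t$, and pairwise disjoint convex bodies
$$E_i\subseteq C_i\cap(W_t\setminus W_{a_nt})\qquad\text{with}\qquad\mu(E_i)\gr t/D_n.$$
\end{theorem}

Theorem~\ref{th:main} follows at once: $q_\mu\ls\mu(C_i)$ on $C_i$, and adding the measures of the $E_i$ gives
\begin{equation}\label{eq:count}
N\ls D_n\frac{w_\mu(t)-w_\mu(a_nt)}{t}.
\end{equation}
It is enough to cover the level set $\Sigma_t=\{q_\mu=t\}$.

\begin{lemma}\label{lem:level-set}
Let $0<t<s<1/e$ and $U\subseteq S^{n-1}$. For $u\in U$ let $C_u$ be a translate of $H(u,0)$ of measure $s$. If each $y\in\Sigma_t$ satisfies $F_u(y)<s$ for some $u\in U$, then the interiors of the $C_u$ cover $W_t$.
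\end{lemma}

\begin{proof}
Let $x\in W_t$. By~\eqref{eq:grunbaum} and continuity, the segment $[o,x]$ contains a point $y\in\Sigma_t$. Choose $u\in U$ with $F_u(y)<s=\mu(C_u)$; then $y\in\operatorname{int}(C_u)$. The complement of $\operatorname{int}(C_u)$ is convex and contains $o$, by~\eqref{eq:grunbaum}. It does not contain $y$, so it does not contain $x$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th:detailed}$]
For each $x\in\Sigma_t$ choose a direction $u_x$ with $F_{u_x}(x)=t$ and, by Theorem~\ref{th:core}, a $t$-core $Q_x$ at $x$. Put
\begin{equation}\label{eq:regions}
E(x)=H(u_x,x)\cap\big(x+\tfrac14Q_x\big).
\end{equation}
Since $H(u_x,x)\subseteq W_t$, Lemma~\ref{lem:core-properties} shows that $E(x)\subseteq W_t\setminus W_{a_nt}$ and $\mu(E(x))\gr t/D_n$. In particular, there is a finite maximal family of pairwise disjoint sets $E_i=E(x_i)$, $1\ls i\ls N$. Let $C_i\supseteq H(u_{x_i},x_i)$ be the parallel half-space of measure $A_nt$.

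Let $y\in\Sigma_t$. By maximality, there is a point $z\in E(y)\cap E_i$ for some $i$. Write $u=u_{x_i}$. From $z\in H(u,x_i)$ we get $F_u(z)\ls t$. From $z\in y+\frac14Q_y$ we get $2z-y\in y+\frac12Q_y$, so $F_u(2z-y)>a_nt$ by Lemma~\ref{lem:core-properties}(ii). As $z$ is the midpoint of $y$ and $2z-y$, log-concavity gives
$$F_u(y)\ls\frac{F_u(z)^2}{F_u(2z-y)}<\frac{t^2}{a_nt}=A_nt.$$
Lemma~\ref{lem:level-set}, with $s=A_nt<1/e$, finishes the proof.
\end{proof}

Theorem~\ref{th:main} is now proved. For Theorem~\ref{th:near-minimal} we need an affine form of the net argument of~\cite{Dudley,BI}. We use John's theorem~\cite{John}: every convex body in $\R^d$ has an affine image lying between the Euclidean balls $B_2^d$ and $dB_2^d$.

\begin{lemma}\label{lem:net}
Let $S\subseteq\R^n$ be non-empty and bounded. For each $y\in S$ let $\ell_y$ be an affine function with $\ell_y(y)=0$ and $0\ls\ell_y\ls1$ on $S$. For every $0<\delta\ls1$ there is a set $T\subseteq S$ of at most $2n(9n^3/\delta)^{(n-1)/2}$ points such that $\min_{z\in T}\ell_z\ls\delta$ on $S$.
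\end{lemma}

\begin{proof}
If some $\ell_z$ vanishes on $S$, take $T=\{z\}$. Otherwise identify the affine hull of $S$ with $\R^d$, $1\ls d\ls n$, in such a way that $B_2^d\subseteq\overline{\operatorname{conv}}(S)\subseteq dB_2^d$. Each $\ell_y$ is non-constant and has values in $[0,1]$ on $B_2^d$, so $\ell_y(z)=\ip{v_y}{y-z}$ with $0<\|v_y\|_2\ls1$. Choose $s_y\gr1$ so that $p_y=y+s_yv_y$ lies on the boundary of the cube $[-2d,2d]^d$. For $y,z\in S$, the inequality $4\ip{\xi}{\eta}\ls\|\xi+\eta\|_2^2$ gives
$$\ell_z(y)\ls s_y\ell_y(z)+s_z\ell_z(y)=\ip{s_yv_y-s_zv_z}{y-z}\ls\tfrac14\|p_y-p_z\|_2^2.$$
Cut each of the $2d$ facets of the cube into $k^{d-1}$ equal cubical cells, where $k=\lceil2\sqrt{d^3/\delta}\,\rceil\ls3\sqrt{d^3/\delta}$. The cells have diameter at most $2\sqrt\delta$. For each cell that contains some $p_z$, put one such $z$ in $T$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th:near-minimal}$]
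The choice of the sets~\eqref{eq:regions} and of $E_1,\ldots,E_N$, and the bound~\eqref{eq:count}, did not use $t<t_n$. We keep this notation. The bounded sets $S_i=\{y\in\Sigma_t:E(y)\cap E_i\ne\varnothing\}$ cover $\Sigma_t$.

For $y\in\Sigma_t$, the concave function $\log(F_{u_y}/t)$ is finite near $y$ and vanishes at $y$. So there is an affine function $\ell_y$ with
$$\ell_y(y)=0,\qquad\ell_y\gr\log(F_{u_y}/t)\gr\log(q_\mu/t).$$
We claim that $0\ls\ell_y\ls8\log A_n$ on $S_i$ if $y\in S_i$. The lower bound holds since $q_\mu=t$ on $S_i$. By Lemma~\ref{lem:core-properties}(ii), the affine function $\psi=\ell_y+\log A_n$ is positive on $x+\frac12Q_x$ for every $x\in\Sigma_t$. As $Q_x$ is symmetric, $\frac12\psi(x)\ls\psi\ls\frac32\psi(x)$ on $x+\frac14Q_x$. Thus $\psi(x')\ls3\psi(x)$ whenever $E(x)$ meets $E(x')$. For $z\in S_i$ we get $\psi(z)\ls3\psi(x_i)\ls9\psi(y)=9\log A_n$, which proves the claim.

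Apply Lemma~\ref{lem:net} to each $S_i$, with the functions $\ell_y/(8\log A_n)$ and $\delta=\varepsilon/(16\log A_n)$, and let $T$ be the union of the resulting sets. For every $y\in\Sigma_t$ some $z\in T$ satisfies
$$F_{u_z}(y)\ls te^{\ell_z(y)}\ls te^{\varepsilon/2}<(1+\varepsilon)t.$$
Lemma~\ref{lem:level-set}, with $s=(1+\varepsilon)t$ and $U=\{u_z:z\in T\}$, gives the covering. Since $144\log A_n\ls625n$, the set $T$ has at most $2n(5n)^{2n-2}\varepsilon^{-(n-1)/2}N$ points. The stated bound follows from~\eqref{eq:count} and $2n(5n)^{2n-2}D_n\ls(20n)^{2n}$.

For optimality we use the standard Gaussian measure, as in~\cite{Pafis-covering}. Fix $t$, and let $r(s)$ be the upper $s$-quantile of the standard normal law. Then $\Sigma_t$ is the sphere of radius $r(t)>0$. A half-space of measure at most $(1+\varepsilon)t$ has distance at least $r((1+\varepsilon)t)=r(t)-O_t(\varepsilon)$ from the origin. It therefore meets $\Sigma_t$ within a cap of angular radius $O_t(\sqrt\varepsilon)$ and relative area $O_{n,t}(\varepsilon^{(n-1)/2})$. So $\Omega_{n,t}(\varepsilon^{-(n-1)/2})$ half-spaces are needed as $\varepsilon\to0$.
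\end{proof}

\section{Containment coverings}\label{sec:containment}

For a symmetric convex body $Q$, let $\|\cdot\|_Q$ be the norm with unit ball $Q$. The sets in Theorem~\ref{th:containment} will be defined by the following decay estimate.

\begin{lemma}\label{lem:decay}
Suppose that $f\gr\lambda>0$ on a symmetric convex body $Q$, and let $b\gr1$. If $C\supseteq Q$ is a half-space with $\mu(C)\ls b\lambda|Q|$, then every $y\in C$ satisfies
\begin{equation}\label{eq:decay}
f(y)\ls\kappa\lambda(1+\|y\|_Q)^{-(n+1)},
\end{equation}
where $\kappa$ depends only on $n$ and $b$. The set of all $y\in\R^n$ satisfying~\eqref{eq:decay} is a Borel set of $\mu$-measure at most $\kappa\lambda|Q|$.
\end{lemma}

\begin{proof}
Put $k=n+1$, $\rho=f(y)/\lambda$ and $P=\frac12Q+[\frac{y}{2k},\frac yk]$. If $y\ne0$, the chords of $\frac12Q$ parallel to $y$ have length at most $\|y\|_2/\|y\|_Q$, and adding the segment lengthens each of them by $\|y\|_2/(2k)$. Hence, also for $y=0$,
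$$|P|\gr2^{-n}|Q|\Big(1+\frac{\|y\|_Q}{2k}\Big)\gr\frac{|Q|(1+\|y\|_Q)}{2^{n+1}k}.$$
Each point of $P$ lies in $(1-s)Q+sy$ for some $s\in[\frac1{2k},\frac1k]$, since $k\gr2$. So $P\subseteq C$, and $f\gr\lambda\min\{\rho^{1/k},\rho^{1/(2k)}\}$ on $P$. From $\mu(P)\ls b\lambda|Q|$ we obtain
$$\min\{\rho^{1/k},\rho^{1/(2k)}\}\ls\frac{2^{n+1}kb}{1+\|y\|_Q},$$
which gives~\eqref{eq:decay} with $\kappa=(2^{n+1}kb)^{2k}$. The last assertion holds because
$$\int_{\R^n}(1+\|y\|_Q)^{-(n+1)}dy=n|Q|\int_0^\infty\frac{r^{n-1}}{(1+r)^{n+1}}\,dr=|Q|.$$
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th:containment}$]
By Lemma~\ref{lem:averaging}, each $H\in\mathcal H$ contains a set $z_H+Q_H$, where $Q_H$ is a $t$-core at $z_H$. Choose a maximal pairwise disjoint family among the sets $z_H+\frac14Q_H\subseteq V$. By Lemma~\ref{lem:core-properties}(i) it has at most $D_n\mu(V)/t$ members, and by maximality every $H\in\mathcal H$ meets one of them.

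Fix a member and translate it to $\frac14Q$, where $Q$ is a $t$-core at the origin. Suppose that $H\in\mathcal H$ has inner unit normal $u$ and contains a point $z\in\frac14Q$. For $y\in\frac14Q$, the point $y'=\frac32z-\frac12y$ lies in $\frac12Q$, and $z=\frac13y+\frac23y'$. Log-concavity and Lemma~\ref{lem:core-properties}(ii) give
$$F_u(y)\ls\frac{F_u(z)^3}{F_u(y')^2}\ls A_n^2t.$$
Taking $y$ to minimize $\ip{u}{y}$, we see that $H\cup\frac14Q$ lies in a half-space of measure at most $A_n^2t$. Apply Lemma~\ref{lem:decay} to $\frac14Q$, with $\lambda=2^{-2n-1}t/|Q|$ and $b=2^{4n+1}A_n^2$. The set defined by~\eqref{eq:decay} contains $H$, does not depend on $H$, and has measure at most $\kappa t$. These sets, one for each member of the family, are the $R_i$.

For the final assertion, enlarge each half-space of measure at most $t$ to one of measure $t$, and take $V=W_t$.
\end{proof}

\medskip

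\noindent\textbf{2020 Mathematics Subject Classification.} Primary 52A20; Secondary 52C17, 52A27, 60D05.

\smallskip

\noindent\textbf{Keywords.} Economic cap covering, log-concave measure, half-space depth, wet part, Macbeath region, Brunn--Minkowski inequality.

\end{document}
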